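\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\AD}{\textnormal{AD}}
\newcommand{\ADR}{\textnormal{AD}_{\mathbb R}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\K}{\mathfrak K}
\newcommand{\res}{\restriction}
\newcommand{\sE}{<_E}

\begin{document}
\title{Comparing Extenders under Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper derives a comparison theorem for extenders from determinacy. Its starting point is Goldberg's \emph{Ultrapower Axiom} \cite{Seed}, which says that any two ultrapowers of the universe by countably complete ultrafilters have a common internal ultrapower. Goldberg observed that the axiom resembles Wadge's Lemma, and asked whether \(\AD+\DC\) implies the linearity of the Mitchell order and of the \(E\)-order (now called the Ketonen order). He also asked whether the axiom can be extended to a wider class of embeddings, and in particular to extenders. We take up the second question in the setting of the first.

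Our main theorem says that under real determinacy, a single ultrapower compares all extenders at once. Fix an infinite ordinal \(\kappa<\Theta\), and let \(\K\) be the structure on \(\kappa\) with a predicate for every finitary relation. For an extender \(E\) on \(\kappa\), let \(M_E\) be the ultrapower of \(\K\) by \(E\). Let \(N\) be the ultrapower of \(\K\) by Solovay's measure, the club filter on \(P_{\omega_1}(\R)\). An embedding of \(M_E\) is \emph{close} if every ultrafilter derived from it is internal to the ultrapower by \(E\).

\begin{thm}[\(\ADR+\DC\)]\label{main}
Suppose \(E\) is an extender on \(\kappa\) of length less than \(\Theta\). Among all embeddings of \(M_E\) into \(N\) there is a pointwise least one, \(k_E\), and \(k_E\) is close.
\end{thm}

Close, pointwise least embeddings are what the comparison process and the Dodd--Jensen Lemma provide in inner model theory. Here they are obtained with no fine structure, and with no assumption that \(M_E\) is finitely generated. For a pair of extenders we get the following.

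\begin{thm}[\(\ADR+\DC\)]\label{pair}
For any extenders \(E\) and \(F\) on \(\kappa\) of length less than \(\Theta\), there is an extender \(G\) on \(\kappa\) of length less than \(\Theta\) with close embeddings \(M_E\to M_G\) and \(M_F\to M_G\). If \(F\) is a single measure, then \(M_G\) is an internal ultrapower of \(M_E\).
\end{thm}

When both extenders are measures, this is the Ultrapower Axiom. In that case the argument also reaches \(L(\R)\).

\begin{thm}\label{measures}
Assume either \(\ADR+\DC\) or \(\AD+V=L(\R)\). Any two measures on an ordinal \(\kappa<\Theta\) admit a comparison by internal ultrafilters. Hence the \(E\)-order wellorders the measures on \(\kappa\), and the Mitchell order wellorders the normal ones.
\end{thm}

We say how this relates to earlier work. Woodin proved that \(\textnormal{HOD}\) satisfies the Ultrapower Axiom under \(\AD^+ + V=L(P(\R))\); see \cite{Generalizations}. Goldberg and Sargsyan \cite{GS} extend this to \(\textnormal{HOD}_s\) for \(s\in\textnormal{Ord}^\omega\) and to Nairian models. Their argument for \(\textnormal{HOD}\) uses derived models and genericity iterations to compare finitely generated structures. The choiceless Ultrapower Axiom is the subject of a manuscript of Goldberg \cite{FromDet}, which we have not seen. Its title and the references to it in \cite{GS} suggest that it contains Theorem \ref{measures} or more, so \emph{we claim no priority for Theorem \ref{measures}}. We include it because our method gives a short proof. The results we put forward as new are Theorems \ref{main} and \ref{pair}. These are not obtained by taking a limit of comparisons of measures; see Example \ref{indiscernibles}.

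In two respects we fall short of the questions of \cite{Seed}. First, the Extender Axiom proposed there asks for \emph{internal} extenders on both sides, and in general we obtain only close embeddings. (In ZFC, Goldberg has shown that large cardinals refute the Extender Power Axiom, a principle of this kind; see \cite{Generalizations,Kaplan}.) Second, from \(\AD+\DC\) alone we obtain linearity only below the \(\delta^2_1\) of \(L(\R)\).

The idea of the proof is to realize an extender over a countable elementary submodel, using ordinals as small as possible. Ordinal determinacy shows that a least realization exists, and that the countable set it generates is typical for the supercompactness measure. A Baire category argument then shows that the type of any ordinal over a typical set is given by a measure indexed in that set. Several ingredients are borrowed. Honest sets and generic codes come from Kechris and Woodin \cite{KW}. Lemma \ref{types} is the argument behind Martin's theorem on weakly homogeneous trees \cite{MW}. Lemma \ref{bounding} is in substance Martin's theorem that measures lie in the envelope \cite{Jackson}. The use of ordinal games to analyze \(P_{\omega_1}(\lambda)\) goes back to Woodin \cite{Woodin}.

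The paper is organized as follows. Section \ref{prelim} defines the comparison notions and lists what we use from determinacy theory. In Section \ref{honest}, we show that every sufficiently closed countable set of ordinals has a least copy. In Section \ref{close}, we prove the closeness theorem. Section \ref{comparison} puts these together, proving Theorems \ref{main} and \ref{pair} and the \(\ADR\) case of Theorem \ref{measures}. Section \ref{LR} treats \(L(\R)\), and Section \ref{questions} lists some open questions.

\section{Extenders and Measures}\label{prelim}
We work in \(\textnormal{ZF}+\DC\) and write \(\R\) for \(\omega^\omega\). A \emph{measure} is a countably complete ultrafilter, possibly principal. Under \(\AD\), every ultrafilter is a measure. If \(A\) is a set of pairs, then \(A_u=\{y:(u,y)\in A\}\) and \(A^y=\{u:(u,y)\in A\}\).

\begin{defn}\label{extender}
An \emph{extender on \(\kappa\) of length \(\eta\)} is a family \(E=\langle E_a:a\in[\eta]^{<\omega}\rangle\), where \(E_a\) is a measure on \(\kappa^a\), such that:
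\begin{enumerate}[(1)]
\item If \(a\subseteq b\), then \(E_b\) projects to \(E_a\).
\item If \(A_n\in E_{a_n}\) for all \(n<\omega\), there is a function \(t:\bigcup_n a_n\to\kappa\) with \(t\res a_n\in A_n\) for all \(n\).
\end{enumerate}
\end{defn}

No normality condition is imposed, so a measure on \(\kappa\) is an extender of length \(1\). More generally, if \(\mathcal U\) is a measure on any set at all, then any sequence of points in the ultrapower of \(\kappa\) by \(\mathcal U\) determines an extender.

The ultrapower \(M_E\) of \(\K\) consists of the classes \([a,f]\) with \(f:\kappa^a\to\kappa\). It is wellfounded by (2), and \L o\'s's Theorem holds because \(\K\) is wellordered. We write \([a]\) for the tuple of \emph{seeds} indexed by \(a\), that is, the tuple represented by the identity on \(\kappa^a\). An \emph{embedding} between ultrapowers of \(\K\) is a map preserving all the predicates. Any such map is elementary and commutes with the ultrapower embeddings.

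\begin{defn}
An embedding \(k:M_E\to P\) is \emph{close} if for each \(y\in P\), there are a finite \(a\subseteq\eta\) and a sequence \(\langle Z_u:u\in\kappa^a\rangle\) of measures on \(\kappa\) such that for all finite \(b\supseteq a\) and all \(A\subseteq\kappa^b\times\kappa\),
\begin{equation}\label{closeeq}
(k([b]),y)\in A^P\iff\{u\in\kappa^b:A_u\in Z_{u\res a}\}\in E_b.
\end{equation}
If moreover \(P\) is generated by \(k[M_E]\) and a single point, we call \(P\) an \emph{internal ultrapower} of \(M_E\).
\end{defn}

In ZFC, \eqref{closeeq} says that the ultrafilter derived from \(k\) using \(y\) is the element of \(\textnormal{Ult}(V,E)\) represented by \(\langle Z_u\rangle\). Similarly, the next definition is the combinatorial form of the corresponding notions in \cite{Seed}.

\begin{defn}\label{compdef}
Suppose \(U\) and \(W\) are measures on \(\kappa\). A \emph{comparison of \(\langle U,W\rangle\) by internal ultrafilters} consists of sequences \(\langle W_\alpha:\alpha<\kappa\rangle\) and \(\langle U_\beta:\beta<\kappa\rangle\) of measures on \(\kappa\) such that for all \(A\subseteq\kappa\times\kappa\),
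\[\{\alpha:A_\alpha\in W_\alpha\}\in U\iff\{\beta:A^\beta\in U_\beta\}\in W.\]
We write \(U\sE W\) if there is a sequence \(\langle U_\beta:\beta<\kappa\rangle\) of measures such that \(U_\beta\) concentrates on \(\beta\) for \(W\)-almost all \(\beta\), and \(U=\{A:\{\beta:A\in U_\beta\}\in W\}\). The Mitchell order is the restriction of \(\sE\) to normal measures.
\end{defn}

\subsection{Determinacy}
We freely use the basic consequences of \(\AD\) \cite{Jackson,Moschovakis}: the property of Baire, Wadge's Lemma, Martin's measure on the Turing degrees, and the countability of wellorderable sets of reals.

We also use the Coding Lemma, in the following form. Suppose \(\rho:\R\to\kappa\) is the rank function of a prewellorder \(\preceq\). Given nonempty sets of reals \(\langle Q_\alpha:\alpha<\kappa\rangle\), there is a set \(Q\subseteq\R\times\R\), projective in \(\preceq\), such that \(w\in Q_{\rho(v)}\) for all \((v,w)\in Q\), and every \(\alpha<\kappa\) is \(\rho(v)\) for some \((v,w)\in Q\). Consequently there is a canonical surjection \(x\mapsto C_x\) from \(\R\) onto \(P(\kappa)\) for which the relation \(\rho(v)\in C_x\) is projective in \(\preceq\). The same is true of \(P(\kappa\times\kappa)\).

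\begin{conv}\label{conv}
From now on, unless we say otherwise, we assume one of the following.
\begin{enumerate}[(a)]
\item \(\ADR+\DC\). In this case let \(\Lambda=P(\R)\) and \(\delta=\Theta\).
\item \(\AD+V=L(\R)\). In this case let \(\Lambda=\boldsymbol\Delta^2_1\) and \(\delta=\boldsymbol\delta^2_1\).
\end{enumerate}
\end{conv}

The following theorem collects the published results on which Sections \ref{honest}--\ref{comparison} rely.

\begin{thm}\label{facts}
In either case \(\DC\) holds, and so do the following.
\begin{enumerate}[(1)]
\item \(\Lambda\) is closed under complements, countable unions, continuous preimages, and real quantifiers. Every infinite ordinal below \(\delta\) is the length of a prewellorder of \(\R\) in \(\Lambda\). Every set in \(\Lambda\) has a scale, and every relation in \(\Lambda\) is uniformized by a function in \(\Lambda\).
\item If \(\lambda<\Theta\), \(\lambda\) is given the discrete topology, and \(h:\lambda^\omega\to\R\) is continuous, then the game on \(\lambda\) with payoff \(h^{-1}[A]\) is determined for every \(A\subseteq\R\).
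\item Every game of length \(\omega\) on \(\R\) whose payoff is in \(\Lambda\) is determined.
\end{enumerate}
\end{thm}

In \(L(\R)\), \(\DC\) is due to Kechris \cite{Kechris} and (1) to Martin and Steel \cite{MS}. Under \(\ADR+\DC\), (1) is Woodin's theorem that all sets are Suslin. Item (2) is the ordinal determinacy clause of \(\AD^+\), which holds in both cases; it rests on \cite{KKMW}. Item (3) is trivial in case (a). In case (b), it is the theorem of Martin and Woodin that real games with Suslin, co-Suslin payoff are determined; see \cite{Martin}. A general reference is \cite{Larson}.

A family of countable subsets of \(X\) \emph{contains a club} if, for some countable collection of functions \(X^{<\omega}\to X\), it contains all countable sets closed under these functions. A family is \emph{stationary} if its complement does not contain a club. The club filter is countably complete.

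Suppose \(\mathcal X\subseteq P_{\omega_1}(\R)\), and the set of enumerations of members of \(\mathcal X\) is in \(\Lambda\). Then \(\mathcal X\) or its complement contains a club \cite{Solovay}. To see this, let two players alternately play reals, with II winning if the set of all reals played is in \(\mathcal X\). Any countable set closed under a winning strategy is the outcome of a run consistent with that strategy, since the opponent can enumerate it. In case (a), the club filter on \(P_{\omega_1}(\R)\) is therefore a measure, which we call \(\nu\).

\begin{conv}
Until Section \ref{LR}, fix an infinite \(\kappa<\delta\), a prewellorder in \(\Lambda\) of length \(\kappa\), and the associated coding \(x\mapsto C_x\). The letter \(H\) denotes a countable elementary submodel of a sufficiently large \(V_\theta\) containing the objects fixed in the course of the argument. Such models exist by \(\DC\). Let \(\sigma_H=H\cap\R\). Note that \(\sigma_H\) belongs to every family \(\mathcal X\in H\) that contains a club.
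\end{conv}

\subsection{Coding measures}
\begin{lma}[Kunen]\label{kunen}
There is a function assigning to each proper countably complete filter \(\mathcal F\) on \(\kappa\) a measure extending \(\mathcal F\).
\begin{proof}
Push Martin's measure forward by the function
\[d\mapsto\min\textstyle\bigcap\{C_x:x\leq_T d\text{ and }C_x\in\mathcal F\}.\qedhere\]
\end{proof}
\end{lma}

For a measure \(Z\) on \(\kappa\), let \(Z^*=\{x:C_x\in Z\}\). For \(x\in\R\) and \(\beta<\kappa\), let \(\mathrm{tp}_\beta(x)\) be the set of \(e<\omega\) such that \(\{e\}^x\) is total and \(\beta\in C_{\{e\}^x}\). Let \(\mathcal D(x)\) be the set of reals recursive in some \(\mathrm{tp}_\beta(x)\). The set \(\{\mathrm{tp}_\beta(x):\beta<\kappa\}\) is wellorderable, so \(\mathcal D(x)\) is countable. The relation \(y\notin\mathcal D(x)\) is projective in the prewellorder.

\begin{lma}[\(\AD+\DC\)]\label{bounding}
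Suppose \(u:\R\to\R\) and \(u(x)\notin\mathcal D(x)\) for all \(x\). Let \(B_n=\{m^\frown x:u(x)(n)=m\}\). Then for every measure \(Z\) on \(\kappa\), there is some \(n\) such that \(Z^*\) is Wadge reducible to \(\R\setminus B_n\).
\begin{proof}
If not, Wadge's Lemma gives continuous reductions \(h_n\) of \(B_n\) to \(Z^*\). Fix a real \(x\) in which they are uniformly recursive. By countable completeness, there is a \(\beta<\kappa\) such that for all \(y\leq_T x\), \(\beta\in C_y\) if and only if \(C_y\in Z\). Now \(u(x)(n)=m\) if and only if \(\beta\in C_{h_n(m^\frown x)}\). So \(u(x)\) is recursive in \(\mathrm{tp}_\beta(x)\), a contradiction.
\end{proof}
\end{lma}

By Theorem \ref{facts}(1), such a function \(u\) can be found in \(\Lambda\). So every \(Z^*\) is a continuous preimage of one fixed set in \(\Lambda\). Using reals that code continuous functions, we fix a surjection \(w\mapsto D_w\) from \(\R\) onto the set of measures on \(\kappa\) such that the relation \(C_x\in D_w\) is in \(\Lambda\).

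\section{Honest Sets}\label{honest}
By the Coding Lemma, \(\Lambda\) contains a prewellorder of length \(\kappa^+\). By the Kunen--Martin Theorem, its strict part \(P\) is not \(\kappa\)-Suslin. Fix a scale \(\langle\varphi_n:n<\omega\rangle\) on \(P\) each of whose norms maps onto an ordinal, and let \(\lambda\) be the union of their ranges. Then \(\kappa<\lambda<\Theta\). We fix a bijection between \(\lambda^{<\omega}\) and \(\lambda\) and use it to treat finite sequences as ordinals.

For \(s\in\omega^n\), let
\[T_s=\{(\varphi_0(z),\dots,\varphi_{n-1}(z)):z\in P\text{ and }z\res n=s\}\]
and let \(\mathfrak A=(\lambda,T_s)_{s\in\omega^{<\omega}}\). By the lower semicontinuity of the scale, if \(b\res n\in T_{z\res n}\) for all \(n\), then \(z\in P\) and \(\varphi_n(z)\leq b(n)\) for all \(n\).

\begin{defn}
A countable set \(S\subseteq\lambda\) is \emph{honest} if each \(\xi\in S\) is of the form \(\varphi_n(z)\) for some \(n\) and some \(z\in P\) such that \(\varphi_m(z)\in S\) for all \(m\).
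\end{defn}

Alternately adding witnesses and closing under functions, one sees that the honest sets form a stationary family.

\begin{lma}\label{minimal}
If \(S\) is honest and \(e:S\to\lambda\) preserves the relations \(T_s\), then \(e(\xi)\geq\xi\) for all \(\xi\in S\). In particular, any \(\mathfrak A\)-isomorphism between two honest sets is the identity.
\begin{proof}
Let \(z\) and \(n\) witness honesty at \(\xi\), and let \(b(m)=e(\varphi_m(z))\). Then \(b\res m\in T_{z\res m}\) for all \(m\), so \(\xi=\varphi_n(z)\leq b(n)=e(\xi)\). For the second statement, apply the first to the isomorphism and to its inverse.
\end{proof}
\end{lma}

Thus an honest set is determined by its isomorphism type, which is coded by a real. This lets us bring ordinal determinacy to bear on arbitrary families of honest sets.

\begin{lma}\label{game}
Suppose \(\mathfrak B\) is an expansion of \(\mathfrak A\) by countably many relations. Suppose \(\mathcal Y\) is a set of triples \((\xi,S,x)\) with \(S\) honest, \(\xi\in S\), and \(x\in\R\). Let \(B\) be the set of \(\xi\) such that for some \(x\), the family \(\{S:(\xi,S,x)\in\mathcal Y\}\) is stationary.

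Then there are \(F:\lambda^{<\omega}\to\lambda\) and \(c:\lambda^\omega\to\R\) with the following property. If \(g\in\lambda^\omega\) enumerates a set \(S\) closed under \(F\), and \(g(0)\in B\), then there is an isomorphism \(\pi:\mathfrak B\res S\to\mathfrak B\res S^*\) such that \((\pi(g(0)),S^*,c(g))\in\mathcal Y\).
\begin{proof}
Consider the following game. In round \(n\), I plays \(\alpha_n<\lambda\), and then II plays \(\beta_n<\lambda\) and a digit \(x(n)\). Let \(S\) be the set of all the \(\alpha_n\) and \(\beta_n\). Player II wins if either \(\alpha_0\notin B\), or there is an isomorphism \(\pi:\mathfrak B\res S\to\mathfrak B\res S^*\) with \((\pi(\alpha_0),S^*,x)\in\mathcal Y\).

The winner depends only on \(x\) and on the atomic diagram, with equality, of \((\alpha_0,\beta_0,\alpha_1,\dots)\) in \((\mathfrak B,B)\). These are reals that depend continuously on the run. So the game is determined by Theorem \ref{facts}(2).

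Suppose I has a winning strategy. Its first move \(\alpha_0\) lies in \(B\); let \(x\) witness this. Once II commits to playing the digits of \(x\), the strategy is a function \(\lambda^{<\omega}\to\lambda\). Choose \(S\) closed under this function with \((\alpha_0,S,x)\in\mathcal Y\). If II enumerates \(S\), then II wins with \(\pi\) the identity, a contradiction.

So II has a winning strategy. Let \(F\) give its ordinal moves, and let \(c(g)\) be the real it produces when I plays \(g\). If the range \(S\) of \(g\) is closed under \(F\), then the set of ordinals played in this run is exactly \(S\), and the conclusion is the winning condition.
\end{proof}
\end{lma}

\begin{defn}
A countable set \(S\subseteq\lambda\) is \emph{\(H\)-closed} if it is closed under every function \(\lambda^n\to\lambda\) that belongs to \(H\), for every \(n\geq 0\).
\end{defn}

\begin{thm}\label{rectify}
Suppose \(S\) is \(H\)-closed. There is a unique \(\mathfrak A\)-isomorphism \(\pi_S\) from \(S\) onto an honest set. Moreover \(\pi_S(\xi)\leq\xi\) for all \(\xi\in S\), and \(\pi_S\) preserves every finitary relation on \(\lambda\) that belongs to \(H\).
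\begin{proof}
Let \(R\in H\) be a relation on \(\lambda\). Apply Lemma \ref{game} to \(\mathfrak B=(\mathfrak A,R)\), with \(\mathcal Y\) the set of all triples allowed there. Then \(B=\lambda\). By elementarity, we may take \(F\in H\), so that \(S\) is closed under \(F\). This yields an \(\mathfrak A\)-isomorphism of \(S\) onto an honest set that preserves \(R\).

By Lemma \ref{minimal}, there is at most one \(\mathfrak A\)-isomorphism of \(S\) onto an honest set. Hence the same map works for every \(R\). Applying Lemma \ref{minimal} to its inverse gives \(\pi_S(\xi)\leq\xi\).
\end{proof}
\end{thm}

If \(S\) is already honest, then \(\pi_S\) is the identity, and Lemma \ref{game} gives information about \(S\) itself.

\begin{cor}\label{typical}
Suppose \(S\) is honest and \(H\)-closed.
\begin{enumerate}[(1)]
\item Suppose \(\mathcal Y\in H\) is a set of pairs \((\xi,S')\) with \(S'\) honest and \(\xi\in S'\). If \(\xi\in S\) and \(\mathcal Y_\xi\) is stationary, then \((\xi,S)\in\mathcal Y\).
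\item Suppose \(\langle Q_\xi:\xi<\lambda\rangle\in H\) is a sequence of nonempty sets of reals. There is a function \(c\in H\) such that \(c(g)\in Q_{g(0)}\) for every enumeration \(g\) of \(S\).
\end{enumerate}
\begin{proof}
For (1), apply Lemma \ref{game} to \(\mathfrak A\) and \(\mathcal Y\times\R\), using an enumeration of \(S\) that begins with \(\xi\). For (2), apply it to the set of \((\xi,S',x)\) such that \(S'\) is honest, \(\xi\in S'\), and \(x\in Q_\xi\); here \(B=\lambda\). In both cases we may take \(F,c\in H\), and the isomorphism produced is the identity by Lemma \ref{minimal}.
\end{proof}
\end{cor}

\section{The Closeness Theorem}\label{close}
In this section we show that the type of any ordinal over an honest \(H\)-closed set is given by a measure indexed in that set. We start with the analogous fact for countable sets of reals.

\begin{lma}\label{types}
For a club of countable \(\sigma\subseteq\R\), the following holds. For every \(\beta<\kappa\), there is some \(w\in\sigma\) such that for all \(x\in\sigma\), \(\beta\in C_x\) if and only if \(C_x\in D_w\).
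\begin{proof}
Call \(\sigma\) \emph{bad} if this fails, and let \(\beta(\sigma)\) be the least counterexample. The family of bad sets is coded in \(\Lambda\). So is the family of bad \(\sigma\) with \(\beta(\sigma)\in A\), for each \(A\subseteq\kappa\). If the lemma fails, then the bad sets contain a club, and
\[Z=\{A\subseteq\kappa:\beta(\sigma)\in A\text{ for a club of }\sigma\}\]
is a measure.

Take \(H\) containing \(Z\). Then \(\sigma_H\) is bad, and \(Z=D_w\) for some \(w\in\sigma_H\). But \(\sigma_H\) lies in every club that belongs to \(H\). So for all \(x\in\sigma_H\), \(\beta(\sigma_H)\in C_x\) if and only if \(C_x\in Z\). This contradicts the definition of \(\beta(\sigma_H)\).
\end{proof}
\end{lma}

\begin{thm}\label{closeness}
Suppose \(S\) is honest and \(H\)-closed, and \(\beta<\kappa\). There are a sequence \(\langle Z_p:p<\lambda\rangle\in H\) of measures on \(\kappa\) and an index \(p\in S\) such that for all \(A\subseteq\lambda\times\kappa\) in \(H\) and all \(\xi\in S\),
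\[\beta\in A_\xi\iff A_\xi\in Z_p.\]
\begin{proof}
We first find a suitable measure that depends on an enumeration of \(S\). We then remove the enumeration by Baire category, and finally remove \(S\) itself by Corollary \ref{typical}(1).

For an enumeration \(g\) of \(S\), let
\[\sigma_g=\{c(g):c\in H\text{ and }c:\lambda^\omega\to\R\}.\]
This is a countable set of reals closed under every function \(\R^{<\omega}\to\R\) in \(H\). Hence it satisfies the conclusion of Lemma \ref{types}.

Moreover \(\sigma_g\) contains a code for \(A_\xi\) whenever \(A\in H\) and \(\xi\in S\). To see this, let \(c_A\in H\) be given by Corollary \ref{typical}(2) for the sets \(Q_\zeta=\{x:C_x=A_\zeta\}\), and suppose \(\xi=g(n)\). The function \(h\mapsto c_A(\langle h(n)\rangle^\frown h)\) belongs to \(H\), and its value at \(g\) codes \(A_\xi\).

It follows that for each enumeration \(g\) of \(S\), there is a function \(c\in H\) such that
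\begin{equation}\label{generic}
\beta\in A_\xi\iff A_\xi\in D_{c(g)}\qquad\text{for all }A\in H\text{ and }\xi\in S.
\end{equation}
The enumerations of \(S\) are comeager in \(S^\omega\), the model \(H\) is countable, and every subset of \(S^\omega\) has the property of Baire. So we can fix \(c\in H\) and \(p\in S^{<\omega}\) such that \eqref{generic} holds for comeager many \(g\in S^\omega\) extending \(p\).

For any \(q\in\lambda^{<\omega}\) and any nonempty countable \(S'\subseteq\lambda\) containing the entries of \(q\), let
\[\mathcal F(q,S')=\{X\subseteq\kappa:X\in D_{c(g)}\text{ for comeager many }g\in(S')^\omega\text{ extending }q\}.\]
This is a proper countably complete filter. Let \(\mathcal F_q\) be the set of \(X\subseteq\kappa\) for which the family of honest \(S'\) with \(X\notin\mathcal F(q,S')\) is nonstationary, where \(S'\) ranges over sets containing the entries of \(q\). Since the honest sets are stationary, \(\mathcal F_q\) is also a proper countably complete filter. Let \(Z_q\) be its extension given by Lemma \ref{kunen}. The sequence \(\langle Z_q\rangle\) is defined from parameters in \(H\), so it belongs to \(H\). Since \(S\) is \(H\)-closed, the ordinal coding \(p\) lies in \(S\).

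Now suppose \(A\in H\), \(\xi\in S\), and \(\beta\in A_\xi\). By the choice of \(c\) and \(p\), we have \(A_\xi\in\mathcal F(p,S)\). Let \(\mathcal Y\in H\) be the set of pairs \((\langle q,\zeta\rangle,S')\) such that \(S'\) is honest, \(S'\) contains the code \(\langle q,\zeta\rangle\) and the entries of \(q\), and \(A_\zeta\notin\mathcal F(q,S')\). Then \((\langle p,\xi\rangle,S)\notin\mathcal Y\). By Corollary \ref{typical}(1), \(\mathcal Y_{\langle p,\xi\rangle}\) is nonstationary. Therefore \(A_\xi\in\mathcal F_p\subseteq Z_p\). The reverse implication follows by applying this to the complement of \(A\).
\end{proof}
\end{thm}

\section{The Comparison Theorem}\label{comparison}
\begin{defn}
Suppose \(E\in H\) is an extender on \(\kappa\) of length \(\eta\). A \emph{thread for \(E\) over \(H\)} is a function \(t:\eta\cap H\to\kappa\) such that \(t\res a\in A\) whenever \(a\in H\) and \(A\in E_a\cap H\). Its \emph{hull} is
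\[S_t=\{f(t\res a):a,f\in H\text{ and }f:\kappa^a\to\lambda\}.\]
\end{defn}

Threads exist by Definition \ref{extender}(2), and the hull of a thread is \(H\)-closed.

\begin{lma}\label{thread}
There is a thread \(t_H\) for \(E\) over \(H\) whose hull is honest. It is the least thread: for every thread \(t\) and every \(f:\kappa^a\to\lambda\) in \(H\), we have \(f(t_H\res a)\leq f(t\res a)\).
\begin{proof}
Fix any thread \(t_0\), let \(\pi=\pi_{S_{t_0}}\), and let \(t_H=\pi\circ t_0\). By Theorem \ref{rectify}, \(\pi\) preserves all relations in \(H\), including the sets in \(E_a\cap H\) and the graphs of functions in \(H\). So \(t_H\) is a thread, and \(\pi(f(t_0\res a))=f(t_H\res a)\). Thus \(S_{t_H}=\pi[S_{t_0}]\) is honest.

Now let \(t\) be any thread. Whether a relation in \(H\) holds of given elements \(f_i(t\res a)\) is decided by \(E_a\), independently of \(t\). Therefore \(f(t\res a)\mapsto f(t_H\res a)\) is a well-defined \(\mathfrak A\)-isomorphism of \(S_t\) onto an honest set. It must be \(\pi_{S_t}\), which does not increase any ordinal.
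\end{proof}
\end{lma}

\begin{example}\label{indiscernibles}
Let \(U\) be the club measure on \(\omega_1\). Let \(E\) be the extender of length \(\omega+1\) such that \(E_a\) is the \(|a|\)-fold product of \(U\), concentrating on increasing functions. Let \(\gamma_0<\gamma_1<\cdots\) enumerate the intersection of all the clubs of \(\omega_1\) in \(H\). The least thread for \(E\) is \(\langle\gamma_i:i\leq\omega\rangle\). On the other hand, if \(\omega\in a\), then the least realization of the single measure \(E_a\) assigns \(\gamma_{|a|-1}\) to the index \(\omega\). So the least realizations of the finite pieces of \(E\) do not cohere, and they do not stabilize.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
We are in case (a) of Convention \ref{conv}. Since \(\nu\) is the club filter and is an ultrafilter,
\begin{equation}\label{nu}
\mathcal X\in\nu\iff\sigma_H\in\mathcal X\qquad\text{for all }\mathcal X\subseteq P_{\omega_1}(\R)\text{ in }H.
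\end{equation}
Let \(\eta<\Theta\) be the length of \(E\). By the Coding Lemma, we can fix a surjection \(x\mapsto(a_x,X_x)\) from \(\R\) onto the set of pairs \((a,X)\) with \(X\in E_a\). For countable \(\sigma\subseteq\R\), consider the functions \(t:\bigcup_{x\in\sigma}a_x\to\kappa\) such that \(t\res a_x\in X_x\) for all \(x\in\sigma\). For \(\xi<\eta\), let \(\tau_\xi(\sigma)\) be the least value of \(t(\xi)\) among these functions, or \(0\) if \(\xi\) is not in their domain. Write \(\tau_a(\sigma)=\langle\tau_\xi(\sigma):\xi\in a\rangle\).

When \(\sigma=\sigma_H\), the functions considered are exactly the threads for \(E\) over \(H\). So by Lemma \ref{thread},
\[\tau_a(\sigma_H)=t_H\res a\qquad\text{for all }a\in H.\]
Given \(A\in E_a\), take \(H\) containing \(a\) and \(A\). Then \(\tau_a(\sigma_H)\in A\), so by \eqref{nu}, \(\tau_a(\sigma)\in A\) for \(\nu\)-almost all \(\sigma\). It follows that
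\[k_E([a,f])=[f\circ\tau_a]_\nu\]
defines an embedding of \(M_E\) into \(N\).

We next show that \(k_E\) is least. Suppose \(i:M_E\to N\) is an embedding and \([a,f]\in M_E\). Take \(H\) containing \(i\), \(a\), and \(f\). For each \(\xi\in\eta\cap H\), choose \(h_\xi\in H\) representing the image under \(i\) of the seed indexed by \(\xi\). By \eqref{nu}, \(t(\xi)=h_\xi(\sigma_H)\) defines a thread. Hence \(f(t_H\res a)\leq f(t\res a)\). Since \(i\) preserves the graph of \(f\), another application of \eqref{nu} gives \(k_E([a,f])\leq i([a,f])\).

Finally we show that \(k_E\) is close. Fix \(y=[h]_\nu\in N\), take \(H\) containing \(h\), and let \(\beta=h(\sigma_H)\). Apply Theorem \ref{closeness} to \(S_{t_H}\) and \(\beta\), obtaining \(\langle Z_q\rangle\in H\) and \(p\in S_{t_H}\). Write \(p=f(t_H\res a)\) with \(a,f\in H\). For all finite \(b\supseteq a\) in \(H\) and all \(A\subseteq\kappa^b\times\kappa\) in \(H\),
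\begin{align*}
(k_E([b]),y)\in A^N&\iff(t_H\res b,\beta)\in A\\
&\iff A_{t_H\res b}\in Z_{f(t_H\res a)}\\
&\iff\{u\in\kappa^b:A_u\in Z_{f(u\res a)}\}\in E_b.
\end{align*}
The first equivalence is \eqref{nu}, the second is Theorem \ref{closeness}, and the third holds because \(t_H\) is a thread. The two outer statements involve only parameters from \(H\). So by elementarity, they are equivalent for all \(b\) and \(A\). This is \eqref{closeeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
List the images of the seeds of \(E\) under \(k_E\), followed by the images of the seeds of \(F\) under \(k_F\). Let \(G\) be the extender determined by this sequence of points of \(N\). Definition \ref{extender}(2) holds because \(\nu\) is countably complete. The model \(M_G\) is isomorphic to the substructure of \(N\) generated by the ranges of \(k_E\) and \(k_F\). Both maps remain close when viewed as embeddings into this substructure. If \(F\) is a measure, the substructure is generated by the range of \(k_E\) and one more point.
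\end{proof}

We also obtain an analog of the Dodd--Jensen Lemma.

\begin{cor}[\(\ADR+\DC\)]
Suppose \(E\) and \(F\) are extenders on \(\kappa\) of length less than \(\Theta\), and \(i:M_E\to M_F\) is an embedding. Then \(k_E\leq k_F\circ i\) pointwise. If equality holds, then \(i\) is close.
\begin{proof}
The inequality is the minimality of \(k_E\). If equality holds, then \eqref{closeeq} for \(i\) and \(y\) is the same statement as \eqref{closeeq} for \(k_E\) and \(k_F(y)\).
\end{proof}
\end{cor}

\subsection{Application: the Ultrapower Axiom}
We return to the two cases of Convention \ref{conv}. For a measure \(U\in H\) on \(\kappa\), the least thread is the single ordinal \(\chi_U=\min\bigcap(U\cap H)\).

\begin{thm}\label{localUA}
Any two measures \(U\) and \(W\) on an ordinal \(\kappa<\delta\) admit a comparison by internal ultrafilters.
\begin{proof}
We may assume \(\kappa\) is infinite. Take \(H\) containing \(U\) and \(W\), and let \(\alpha=\chi_U\) and \(\beta=\chi_W\). The hull of \(\alpha\) is honest by Lemma \ref{thread}. So Theorem \ref{closeness} gives \(\langle Z_q\rangle\in H\) and an index \(f(\alpha)\), with \(f\in H\). Setting \(W_\gamma=Z_{f(\gamma)}\), we have for all \(A\subseteq\kappa\times\kappa\) in \(H\),
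\[(\alpha,\beta)\in A\iff A_\alpha\in W_\alpha\iff\{\gamma:A_\gamma\in W_\gamma\}\in U.\]
Exchanging the roles of \(U\) and \(W\), we get \(\langle U_\gamma\rangle\in H\) such that for all such \(A\),
\[(\alpha,\beta)\in A\iff\{\gamma:A^\gamma\in U_\gamma\}\in W.\]
Thus the condition in Definition \ref{compdef} holds for all \(A\in H\). By elementarity, it holds for all \(A\).
\end{proof}
\end{thm}

\begin{lma}[\(\DC\)]\label{linear}
If any two measures on \(\kappa\) admit a comparison by internal ultrafilters, then \(\sE\) wellorders the measures on \(\kappa\). Moreover for \(U,W\in H\), we have \(U\sE W\) if and only if \(\chi_U<\chi_W\).
\begin{proof}
Suppose \(U\sE W\), and let \(\langle U_\beta\rangle\in H\) witness this. For \(\beta=\chi_W\), the measure \(U_\beta\) concentrates on \(\beta\) and contains \(U\cap H\). By countable completeness, \(\chi_U<\beta\). Since any countable set of measures is contained in some \(H\), it follows that \(\sE\) has no cycles and is wellfounded.

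It remains to show that any two distinct measures \(U\) and \(W\) are comparable. The two sides of the equivalence in Definition \ref{compdef} define the same measure on \(\kappa\times\kappa\), and its projections are \(U\) and \(W\). It does not concentrate on the diagonal, since \(U\neq W\). If it concentrates on the pairs \((\alpha,\beta)\) with \(\alpha<\beta\), then \(\langle U_\beta\rangle\) witnesses \(U\sE W\). Otherwise \(\langle W_\alpha\rangle\) witnesses \(W\sE U\).
\end{proof}
\end{lma}

This proves Theorem \ref{measures} under \(\ADR+\DC\).

\section{In \(L(\R)\)}\label{LR}
To finish the proof of Theorem \ref{measures}, we must deal with the ordinals between \(\boldsymbol\delta^2_1\) and \(\Theta\) in \(L(\R)\). A counterexample reflects to a level \(J_\gamma(\R)\) with \(\gamma<\boldsymbol\delta^2_1\), and the reflected pair has a comparison by Theorem \ref{localUA}. What needs proof is that a comparison can be found inside \(J_\gamma(\R)\).

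We use two more published facts. First, \(J_\delta(\R)\prec_{\Sigma_1}L(\R)\) with parameters from \(\R\cup\{\R\}\), and \(P(\R)\cap J_\delta(\R)=\boldsymbol\Delta^2_1\) \cite{MS,Steel}. Second, if \(\beta\) ends a weak \(\Sigma_1\)-gap, then every set of reals in \(J_\beta(\R)\) has a scale each of whose norms belongs to \(J_\beta(\R)\) \cite[Theorem 3.7 and its proof]{Steel}. Recall that the gap is \emph{weak} if, for the least \(n\) such that \(\rho_n(J_\beta(\R))=\R\), some \(\Sigma_n\)-type realized in \(J_\beta(\R)\) is realized at no lower level.

\begin{thm}[\(\AD+V=L(\R)\)]
Any two measures on an ordinal below \(\Theta\) admit a comparison by internal ultrafilters.
\begin{proof}
Given a prewellorder with rank function \(\rho:\R\to\kappa\), we code a measure \(Z\) on \(\kappa\) by \(Z^*\), and a sequence \(\langle Z_\alpha\rangle\) by \(\{(v,x):C_x\in Z_{\rho(v)}\}\). The statement that given sets of reals code two measures, or a comparison of them, is projective in these sets and the prewellorder. Let \(\psi\) be the sentence asserting that some prewellorder and some pair of coded measures have no coded comparison.

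Assume towards a contradiction that \(\psi\) holds. Let \(\gamma\) be least such that \(J_\gamma(\R)\) satisfies the theory \(\mathcal T\) consisting of \(\psi\) and the full comprehension scheme for sets of reals. Such an ordinal exists, since \(J_\Theta(\R)\) contains every set of reals. By \(\Sigma_1\)-reflection, \(\gamma<\delta\). Let \(\beta=\gamma+1\). By comprehension,
\[\Lambda_0=P(\R)\cap J_\gamma(\R)=P(\R)\cap J_\beta(\R).\]

We claim that \(\beta\) ends a weak gap. The \(\Sigma_1\) sentence ``some level satisfies \(\psi\) and has the same sets of reals as the next level'' first becomes true in \(J_{\beta+1}(\R)\). So \(\beta\) ends a gap. The \(\Sigma_1\)-hull of \(\R\cup\{\R,J_\gamma(\R)\}\) in \(J_\beta(\R)\) collapses to some \(J_{\bar\gamma+1}(\R)\) with \(J_{\bar\gamma}(\R)\vDash\mathcal T\). Hence \(\bar\gamma=\gamma\), and \(\rho_1(J_\beta(\R))=\R\). Finally, the \(\Sigma_1\)-type of the element \(J_\gamma(\R)\) says that it is a level satisfying each axiom of \(\mathcal T\). By the minimality of \(\gamma\), this type is not realized below \(\beta\). This proves the claim.

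Fix a prewellorder of length \(\kappa\) and measures \(U\) and \(W\) witnessing \(\psi\) in \(J_\gamma(\R)\). The relation \(y\notin\mathcal D(x)\) is in \(\Lambda_0\), so it has a scale \(\langle\phi_n\rangle\) with each norm in \(\Lambda_0\). Uniformize it in the usual way: for each \(x\), the digit \(u(x)(n)\) is the common value of \(y(n)\) for those \(y\notin\mathcal D(x)\) that lexicographically minimize
\[(\phi_0(x,y),y(0),\dots,\phi_n(x,y),y(n)).\]
Each of the sets \(B_n\) of Lemma \ref{bounding} is projective in finitely many of the norms, and so belongs to \(\Lambda_0\).

Since \(\kappa<\delta\), Theorem \ref{localUA} gives a comparison \(\langle W_\alpha\rangle,\langle U_\beta\rangle\) of \(\langle U,W\rangle\) in \(L(\R)\). By Lemma \ref{bounding} and the countable completeness of \(U\), there is a single \(n\) such that \(W_\alpha^*\) is Wadge reducible to \(\R\setminus B_n\) for \(U\)-almost all \(\alpha\). Changing the sequence on a null set, we may assume that this holds for all \(\alpha\).

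Apply the Coding Lemma, taking \(Q_\alpha\) to be the set of codes for continuous reductions of \(W_\alpha^*\) to \(\R\setminus B_n\). It follows that the code of \(\langle W_\alpha\rangle\) is projective in \(B_n\) and the prewellorder, and so belongs to \(\Lambda_0\). The same argument applies to \(\langle U_\beta\rangle\). Thus \(\langle U,W\rangle\) has a comparison coded in \(J_\gamma(\R)\), a contradiction.
\end{proof}
\end{thm}

Together with Lemma \ref{linear}, this completes the proof of Theorem \ref{measures}. We note what follows from the hypothesis under which Goldberg posed his question.

\begin{cor}[\(\AD+\DC\)]
Suppose \(\kappa<(\boldsymbol\delta^2_1)^{L(\R)}\). Any two measures on \(\kappa\) admit a comparison by internal ultrafilters, and \(\sE\) wellorders the measures on \(\kappa\).
\begin{proof}
By the Coding Lemma, \(P(\kappa)\subseteq L(\R)\). A function \(u\) as in Lemma \ref{bounding} exists in \(L(\R)\), by Theorem \ref{facts}(1) applied there. So by Lemma \ref{bounding}, applied in \(V\), every measure on \(\kappa\) belongs to \(L(\R)\). A comparison in \(L(\R)\) is a comparison in \(V\).
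\end{proof}
\end{cor}

\section{Questions}\label{questions}
Theorem \ref{pair} shows that each finite piece of the comparison is internal. It does not show that the pieces can be gathered into one internal extender.

\begin{qst}
Assume \(\ADR+\DC\). Do any two extenders below \(\Theta\) have a common internal extender ultrapower?
\end{qst}

The reflection argument of Section \ref{LR} bounds the complexity of one sequence of measures at a time. A comparison of extenders involves many such sequences, and we do not know how to bound them simultaneously.

\begin{qst}
Does Theorem \ref{pair} hold in \(L(\R)\) under \(\AD\)?
\end{qst}

Finally, our arguments use scales in an essential way, through Lemma \ref{minimal}. They therefore leave open Goldberg's question below \(\Theta\) under its original hypothesis.

\begin{qst}
Does \(\AD+\DC\) alone imply that \(\sE\) is linear on the measures on every \(\kappa<\Theta\)?
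\end{qst}

\begin{thebibliography}{99}
\bibitem{Seed} G. Goldberg. The seed order. arXiv:1706.00831, 2017.
\bibitem{Generalizations} G. Goldberg. Generalizations of the Ultrapower Axiom. Manuscript.
\bibitem{GS} G. Goldberg and G. Sargsyan. Measures in Nairian models, I. arXiv:2610.19088, 2026.
\bibitem{FromDet} G. Goldberg. The Ultrapower Axiom from determinacy. Manuscript, cited in \cite{GS}. See also the lecture \emph{UA from AD}, December 2025.
\bibitem{Kaplan} E. Kaplan. Preserving abstract comparison principles by forcing over canonical inner models. arXiv:2609.06803, 2026.
\bibitem{KW} A. S. Kechris and W. H. Woodin. Generic codes for uncountable ordinals, partition properties, and elementary embeddings. In \emph{The Cabal Seminar, Volume I}. Cambridge University Press, 2008.
\bibitem{MW} D. A. Martin and W. H. Woodin. Weakly homogeneous trees. In \emph{The Cabal Seminar, Volume I}. Cambridge University Press, 2008.
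\bibitem{Jackson} S. Jackson. Structural consequences of AD. In \emph{Handbook of Set Theory}. Springer, 2010.
\bibitem{Woodin} W. H. Woodin. AD and the uniqueness of the supercompact measures on \(P_{\omega_1}(\lambda)\). In \emph{Cabal Seminar 79--81}. Springer, 1983.
\bibitem{Moschovakis} Y. N. Moschovakis. \emph{Descriptive Set Theory}, second edition. American Mathematical Society, 2009.
\bibitem{Kechris} A. S. Kechris. The axiom of determinacy implies dependent choices in \(L(\R)\). \emph{J. Symbolic Logic} 49:161--173, 1984.
\bibitem{MS} D. A. Martin and J. R. Steel. The extent of scales in \(L(\R)\). In \emph{Cabal Seminar 79--81}. Springer, 1983.
\bibitem{KKMW} A. S. Kechris, E. M. Kleinberg, Y. N. Moschovakis, and W. H. Woodin. The axiom of determinacy, strong partition properties and nonsingular measures. In \emph{Cabal Seminar 77--79}. Springer, 1981.
\bibitem{Martin} D. A. Martin. Games of countable length. In \emph{The Cabal Seminar, Volume IV}. Cambridge University Press, 2020.
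\bibitem{Larson} P. B. Larson. \emph{Extensions of the Axiom of Determinacy}. American Mathematical Society, 2023.
\bibitem{Solovay} R. M. Solovay. The independence of DC from AD. In \emph{Cabal Seminar 76--77}. Springer, 1978.
\bibitem{Steel} J. R. Steel. Scales in \(L(\R)\). In \emph{Cabal Seminar 79--81}. Springer, 1983.
\end{thebibliography}
\end{document}
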